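\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\fw}{\mathrm{fw}}
\newcommand{\sep}{\mathrm{sep}}

\title{Almost Linear Flip-Separability of\\ Monadically Dependent Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet et al.\ (ICALP 2025) showed that a graph class is monadically dependent if and only if it is \emph{flip-separable}: in each of its weighted graphs, a bounded number of flips reduces the weight of the radius-$r$ balls to an $\eps$-fraction of the total. We determine how this number depends on $\eps$. In every monadically dependent class, $\eps^{-1-o(1)}$ flips suffice, whatever the size of the graph, and they can be found in polynomial time. The bound is optimal: every class of unbounded neighborhood diversity needs $1/\eps-1$ flips, and the $o(1)$ term may vanish arbitrarily slowly. For classes of bounded flip-width we prove the bound $\Oh(1/\eps)$, and we show that this bound does not characterize them.
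\end{abstract}

\section{Introduction}

This paper is about the size of local separators in dense graphs. We begin with the sparse case. In an $n$-vertex tree, deleting $1/\eps$ suitable vertices leaves components with at most $\eps n$ vertices each, and paths show that this is essentially the best possible. Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO16} found a local version that holds in every nowhere dense class: deleting a number of vertices bounded in terms of the class, $r$, and $\eps$ leaves no radius-$r$ ball with more than $\eps n$ vertices.

In dense graphs, the role of nowhere denseness is played by \emph{monadic dependence}. The role of vertex deletion is played by the \emph{flip operation}, which complements the adjacency relation inside a set of vertices. Bonnet, Braunfeld, Eleftheriadis, Geniet, M\"ahlmann, Pilipczuk, Przybyszewski, and Toru\'nczyk~\cite{Sep} carried the local separator theorem over to this setting. We state their result in a form that keeps track of the number of flips.

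\begin{definition}
Let $G$ be a graph with weights $\w\colon V(G)\to\mathbb{R}_{\ge0}$. A graph $G'$ on $V(G)$ is \emph{$(r,\eps)$-separated} if
\[\w(\Ball^r_{G'}(v))\le\eps\cdot\w(V(G))\qquad\text{for all $v$ with }\w(v)\le\eps\cdot\w(V(G)).\]
For a class $\CC$, let $\sep_\CC(r,\eps)\in\mathbb{N}\cup\{\infty\}$ be the least $k$ such that every $G\in\CC$, with any weights, can be made $(r,\eps)$-separated by at most $k$ flip operations. The class is \emph{flip-separable} if $\sep_\CC(r,\eps)$ is finite for all $r$ and all $\eps>0$.
\end{definition}

\begin{theorem}[\cite{Sep}]\label{thm:old}
Monadic dependence and flip-separability are equivalent for all graph classes.
\end{theorem}

The proof iterates the Ramsey-type bounds of flip-breakability~\cite{DMT24} about $\eps^{-2}$ times, so the resulting bound on $\sep_\CC(r,\eps)$ is enormous. Eleftheriadis~\cite{Ele} made that proof algorithmic for fixed $\eps$. For the smaller family of monadically stable classes, he also obtained bounds polynomial in $1/\eps$, with exponents depending on $r$, for the related property of flip-packability. More recently, Dreier, M\"ahlmann, Pilipczuk, and Toru\'nczyk~\cite{DMPT} proved that monadically dependent classes have almost bounded merge-width and flip-width. Those width bounds are of the form $n^{o(1)}$, so they grow with the graph even when $\eps$ is fixed. To our knowledge, no polynomial bound on $\sep_\CC(r,\eps)$ was known for monadically dependent classes in general.

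Our main result gives the optimal exponent. It uses \emph{$S$-definable flips}, which complement the adjacency between some pairs of parts of the partition $\PP_S$ into neighborhood classes over $S$. Such a flip takes at most $3|\PP_S|$ flip operations.

\begin{theorem}\label{thm:main}
For every monadically dependent class $\CC$, $r\in\mathbb{N}$, and $\delta>0$, there is a constant $c$ with the following property. For every $G\in\CC$, all weights $\w$, and all $\eps\in(0,1)$, there is a set $S\subseteq V(G)$ with
\[|S|\le|\PP_S|\le c\cdot(1/\eps)^{1+\delta}\]
and an $S$-definable flip of $G$ that is $(r,\eps)$-separated. For fixed $\CC$ and $r$, the set and the flip can be computed in time polynomial in the size of the input $(G,\w,\eps)$, where $\w$ and $\eps$ are rational.
\end{theorem}

Together with a simple lower bound, this determines the growth rate for every graph class. A class has \emph{bounded neighborhood diversity} if all its members can be made edgeless by a bounded number of flip operations.

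\begin{corollary}\label{cor:tri}
Every graph class $\CC$ satisfies exactly one of the following.
\begin{enumerate}
\item $\CC$ has bounded neighborhood diversity, and $\sep_\CC$ is bounded by a constant.
\item $\CC$ is monadically dependent, and for every $r\ge1$ we have $1/\eps-1\le\sep_\CC(r,\eps)\le\eps^{-1-o(1)}$ as $\eps\to0$.
\item $\CC$ is not monadically dependent, and $\sep_\CC(r,\eps)=\infty$ for some $r$ and $\eps>0$.
\end{enumerate}
\end{corollary}

The next theorem concerns the $o(1)$ term. Its first item covers all classes of bounded merge-width~\cite{DT25}, and hence those of bounded twin-width or bounded expansion. A function $h$ is \emph{subpolynomial} if $h(x)=\Oh(x^\gamma)$ for every $\gamma>0$.

\begin{theorem}\label{thm:fine}
\leavevmode
\begin{enumerate}
\item\label{it:linear} If $\CC$ has bounded flip-width, then a set $S$ and a flip as in Theorem~\ref{thm:main} exist with $|\PP_S|=\Oh_{\CC,r}(1/\eps)$.
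\item\label{it:slow} For every subpolynomial $h$, there is a nowhere dense class $\CC$ with $\sep_\CC(1,\eps)\ge h(1/\eps)/\eps$ for arbitrarily small $\eps$.
\item\label{it:converse} There is a class $\CC$ of unbounded flip-width with $\sep_\CC(r,\eps)=\Oh_r(1/\eps)$ for every $r$.
\end{enumerate}
\end{theorem}

By item~\ref{it:slow}, no single subpolynomial factor can replace $(1/\eps)^\delta$ in Theorem~\ref{thm:main}. We do not have a structural description of the classes with a linear bound; item~\ref{it:converse} rules out the natural guess. We also obtain a quantitative form of the sparse theorem that we started from.

\begin{corollary}\label{cor:sparse}
Let $\CC$ be nowhere dense, $r\in\mathbb{N}$, and $\delta>0$. From every weighted graph $G\in\CC$ one can delete $\Oh_{\CC,r,\delta}(\eps^{-1-\delta})$ vertices so that every radius-$r$ ball of the remaining graph has weight at most $\eps\cdot\w(V(G))$. If $\CC$ has bounded expansion, then $\Oh_{\CC,r}(1/\eps)$ vertices suffice.
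\end{corollary}

\subsection*{Detours and metric conversion}

The \emph{flip-metric} $\dist_S$ of Gajarsk\'y et al.~\cite{Flipper} is the maximum of the distances in all $S$-definable flips. It can only grow with $S$, so separators can be combined by taking unions. To return to a single flip, Bonnet et al.~\cite[Lemma~5]{Sep} replace $S$ by a set of size $|S|^{\Oh(d^2)}$, where $d$ is the VC-dimension. We cannot afford this loss.

We modify their argument in two ways. First, we show that one representative of each part of $\PP_S$ is enough. Second, we certify every edge of the resulting flip by a configuration of at most six vertices, which we call a \emph{detour}. The set $S$ destroys a detour precisely when it meets a certain set associated with that detour. This turns the search for a good flip into a partial hitting set problem in a set system of bounded VC-dimension.

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}

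The first step is a greedy argument in the flip-width game. If the flip-width is $k$, it yields a separator of size $\Oh(dk^2/\eps)$. By~\cite{DMPT}, this is $n^{o(1)}/\eps$ in a monadically dependent class.

The second step removes the dependence on $n$. It would be enough to find a subgraph with $\mathrm{poly}(1/\eps)$ vertices that is as hard to separate as $G$. Sampling vertices does not achieve this, since short paths may run through vertices of weight zero, and since the paths that matter depend on the flip. We therefore pass to the linear relaxation of the hitting set problem. If its optimum is large, then the dual solution is a distribution on chains of detours in which every single vertex destroys only a small fraction. A random sample of these chains spans the desired small subgraph, which contradicts the first step.

So the fractional optimum is $\eps^{-1-o(1)}$. We round it with an $\eps$-net, as is done for hitting sets in~\cite{BG95,ERS}, and apply metric conversion. The flip-width game serves only to bound the optimum, so the algorithm needs no decomposition of $G$.

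\section{Preliminaries}

\subsection{Graph-theoretic notation}

Graphs are finite and simple, and $\overline G$ is the complement of $G$. The set $\Ball^r_G(v)$ consists of the vertices at distance at most $r$ from $v$. For disjoint sets $X,Y$, we write $G[X,Y]$ for the bipartite graph formed by the edges between them. Throughout, $r\ge1$ and $0<\eps<1$, and weights are normalized so that $\w(V(G))=1$. The cases of zero radius and zero total weight are trivial.

An \emph{$s$-subdivision} of a graph subdivides each edge at most $s$ times. Consider the graphs that have an $s$-subdivision occurring as a subgraph in a class $\CC$. The class is \emph{nowhere dense} if for each $s$ these graphs have bounded clique number, and it has \emph{bounded expansion} if for each $s$ they have bounded average degree~\cite{NO12}.

\subsection{Flips and flip-width}

Given a partition $\PP$ of $V(G)$, a \emph{$\PP$-flip} of $G$ selects some pairs of parts, possibly equal, and complements the adjacency between the two members of each pair. It is a \emph{$k$-flip} if $|\PP|\le k$. A $k$-flip takes at most $3k$ flip operations: for each part $X$, let $Y$ be the union of the later parts paired with $X$, and complement inside $X\cup Y$, inside $Y$, and, if necessary, inside $X$.

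For $S\subseteq V(G)$, the partition $\PP_S$ has a singleton part for each vertex of $S$, and groups the other vertices $v$ by $N(v)\cap S$. The \emph{$S$-definable flips} are the $\PP_S$-flips.

The \emph{flip-width game}~\cite{Tor} of radius $\rho$ and width $k$ starts with $H_0=G$ and a vertex $v_0$ chosen by the runner. In round $i$, the flipper announces a $k$-flip $H_i$ of $G$, and then the runner chooses $v_i\in\Ball^\rho_{H_{i-1}}(v_{i-1})$. The flipper wins once $v_i$ is isolated in $H_i$. The least $k$ for which the flipper can force a win is $\fw_\rho(G)$. A class has \emph{bounded flip-width} if $\fw_\rho$ is bounded on it for each $\rho$.

\begin{fact}[\cite{Tor}]\label{fact:be}
A class excluding some $K_{t,t}$ as a subgraph has bounded flip-width if and only if it has bounded expansion.
\end{fact}

\subsection{VC-dimension and monadic dependence}

The \emph{shatter function} of a set system maps $m$ to the largest number of traces that its members have on a set of at most $m$ points. The \emph{VC-dimension} is the largest $m$ for which this number is $2^m$. For a graph $G$ these notions refer to the system of neighborhoods, and the shatter function is denoted by $\pi_G$. A bound $d$ on the VC-dimension is always taken to be at least $1$. The Sauer--Shelah lemma then gives
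\begin{equation}\label{eq:parts}
|\PP_S|\le|S|+\pi_G(|S|)\le2(|S|+1)^d.
\end{equation}

\begin{fact}[{\cite{BDG,Tor}; see \cite[Lemma~4]{Sep}}]\label{fact:definable}
If $G$ has VC-dimension at most $d$, then for each $k$-flip $H$ of $G$ there are a set $S$ of size $\Oh(dk^2)$ and an $S$-definable flip $H^*$ of $G$ such that $\dist_H\le5\cdot\dist_{H^*}$.
\end{fact}

\begin{fact}\label{fact:vc}
Consider a finite set system with shatter function $\Pi$ and VC-dimension at most $D$, a probability measure on its ground set, and $\eta\in(0,1]$.
\begin{enumerate}
\item\label{it:sample} \textup{(Vapnik--Chervonenkis; see \cite[Theorem~12.5]{DGL})} Draw $N$ independent points. With probability at least $1-8\,\Pi(N)e^{-N\eta^2/32}$, the empirical frequency of every member is within $\eta$ of its measure.
\item\label{it:net} \textup{(\cite{HW,BCM})} Some set of $\Oh_D(\eta^{-1}\log(2/\eta))$ points meets every member of measure at least $\eta$. For fixed $D$, it can be computed in time polynomial in the input size and $1/\eta$.
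\end{enumerate}
\end{fact}

A class is \emph{monadically dependent} if no first-order transduction produces all graphs from it. Here a transduction colors the vertices, redefines adjacency by a fixed formula, and takes an induced subgraph. The property is preserved when the class is closed under induced subgraphs, and nowhere dense classes have it~\cite{AA}. We use it through the following two results.

\begin{fact}\label{fact:nip}
Let $\CC$ be monadically dependent and closed under induced subgraphs, and let $\gamma>0$ and $\rho\in\mathbb{N}$. For all $G\in\CC$:
\begin{enumerate}
\item\label{it:nc} \textup{(\cite[Theorem~2]{DMMPT})} $\pi_G(m)=\Oh_{\CC,\gamma}(m^{1+\gamma})$ for $m\ge1$; in particular, $\CC$ has bounded VC-dimension.
\item\label{it:fw} \textup{(\cite[Theorems~1.1 and~1.2]{DMPT}, using \cite{DT25})} $\fw_\rho(G)=\Oh_{\CC,\rho,\gamma}(|V(G)|^\gamma)$.
\end{enumerate}
\end{fact}

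\section{Metric conversion}

For distinct vertices $x,y$ of $G$, put $\Delta(x,y)=\{x,y\}\cup(N(x)\triangle N(y))$. Then $x$ and $y$ lie in the same part of $\PP_S$ if and only if $S\cap\Delta(x,y)=\emptyset$.

\begin{definition}
A \emph{detour} is a sequence $D=(x_0,\dots,x_\ell)$ of distinct vertices, with $2\le\ell\le5$, that forms a path in one of $G,\overline G$ while $x_0x_\ell$ is an edge of the other. Let
\[K(D)=\bigcup_{i=0}^{\ell-2}\Delta(x_i,x_{i+2})\quad\text{for odd $\ell$},\qquad K(D)=\bigcup_{i=0}^{\ell-1}\Delta(x_i,x_{i+1})\quad\text{for even $\ell$}.\]
A set $S$ \emph{blocks} $D$ if it meets $K(D)$. The graph $\Gamma_S$ has vertex set $V(G)$, and an edge $x_0x_\ell$ for each detour that $S$ does not block.
\end{definition}

Thus a detour is unblocked exactly when it stays inside one part of $\PP_S$, or has odd length and alternates between two parts. Enlarging $S$ can only remove edges from $\Gamma_S$. Since $K(D)$ contains the vertices of $D$, the vertices of $S$ are isolated in $\Gamma_S$.

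The next lemma is a variant of \cite[Lemma~8]{Sep}. It places $\Gamma_S$ between the flip-metric and the metric of a single flip.

\begin{lemma}\label{lem:conversion}
Let $S\subseteq V(G)$, and let $S^+$ contain exactly one vertex of each part of $\PP_S$.
\begin{enumerate}
\item\label{it:close} If $uv\in E(\Gamma_S)$, then $\dist_H(u,v)\le5$ in every $S$-definable flip $H$.
\item\label{it:flip} Some $S^+$-definable flip $G'$ is a subgraph of $\Gamma_S$. It can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
In an unblocked detour from $u$ to $v$, the pair $uv$ and all consecutive pairs lie between the same two parts of $\PP_S$. Hence $H$ changes all of these pairs or none of them. So either $uv\in E(H)$ or the detour is a path in $H$. This proves item~\ref{it:close}.

Call a set of vertex pairs \emph{good} if $\Gamma_S$ contains all the edges of $G$ in it, or all the non-edges of $G$ in it. Note that $S\subseteq S^+$, so $\PP_{S^+}$ refines $\PP_S$. It suffices to show that the pairs between any two parts of $\PP_{S^+}$ form a good set: we leave them unchanged in the first case and flip them in the second. Consider parts $X,Y$ of $\PP_S$.

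Suppose first that $X=Y$. One of $G[X]$ and $\overline G[X]$ has diameter at most $3$. Indeed, if two vertices are at distance more than $3$ in one of these graphs, then they form a dominating edge in the other. Every non-edge of the graph of small diameter has a detour inside $X$. So the pairs inside $X$ form a good set.

Suppose now that $X\ne Y$, and let $x\in X$ and $y\in Y$ be the representatives in $S^+$. All our notions are invariant under complementing $G$, so assume $xy\notin E(G)$. Put
\[X_1=X\cap N(y),\quad X_0=X\setminus X_1,\quad Y_1=Y\cap N(x),\quad Y_0=Y\setminus Y_1.\]
These sets are unions of parts of $\PP_{S^+}$. Let $u\in X$ and $v\in Y$. Then $uv\in E(\Gamma_S)$ as soon as $u$ and $v$ are joined by a walk of length at most $5$ in whichever of $G[X,Y]$ and $\overline G[X,Y]$ omits $uv$, because such a walk contains an unblocked detour. We check that each $X_i\times Y_j$ is good.
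\begin{itemize}
\item In $X_0\times Y_0$, every edge $uv$ has the walk $u,y,x,v$ in $\overline G$.
\item If $X_1\times Y_1$ contains no edge, it is good. If it contains an edge $u'v'$, then every non-edge $uv$ in it has the walk $u,y,u',v',x,v$ in $G$.
\item If some $v'\in Y_0$ has no neighbor in $X_1$, then every edge $uv$ in $X_1\times Y_0$ has the walk $u,v',x,v$ in $\overline G$. Otherwise, every non-edge $uv$ in $X_1\times Y_0$ has a walk $u,y,u',v$ in $G$, where $u'\in X_1$ is a neighbor of $v$.
\end{itemize}
The case $X_0\times Y_1$ is symmetric to the last one. All these conditions can be tested in polynomial time.
\end{proof}

From now on we work with $\Gamma_S$ in place of flips. Let
\[\Reach^r_S(v)=\Ball^r_{\Gamma_S}(v)\setminus\{v\},\]
and call $S$ an \emph{$(r,\eps)$-separator} of $(G,\w)$ if $\w(\Reach^r_S(v))\le\eps$ for every vertex $v$.

\begin{lemma}\label{lem:toflip}
Given an $(r,\eps/2)$-separator $T$, one can compute in polynomial time a set $S$ and an $(r,\eps)$-separated $S$-definable flip such that $|\PP_S|\le p(p(|T|+\lceil2/\eps\rceil))$, where $p(m)=m+\pi_G(m)$.
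\end{lemma}

\begin{proof}
Obtain $T'$ from $T$ by adding the vertices of weight more than $\eps/2$. These become isolated, so every radius-$r$ ball of $\Gamma_{T'}$ is a singleton or has weight at most $\eps$. The same holds in every spanning subgraph of $\Gamma_{T'}$. Apply Lemma~\ref{lem:conversion}(\ref{it:flip}) to $T'$, let $S=(T')^+$, and use~\eqref{eq:parts} twice.
\end{proof}

\section{Flip-separability}

\subsection{Separators from the flip-width game}

We first find separators whose size is linear in $1/\eps$ but depends on the flip-width. The runner's strategy below is in the spirit of the hideouts of~\cite{Tor}.

\begin{lemma}\label{lem:greedy}
Let $G$ have VC-dimension at most $d$ and $\fw_{50r}(G)\le k$. Then for all $\w$ and $\eps$, there is an $(r,\eps)$-separator of $(G,\w)$ of size $\Oh(dk^2/\eps)$.
\end{lemma}

\begin{proof}
Let $\rho=25r$, and let $S_0$ be the set of vertices of weight more than $\eps$. For $U\subseteq V(G)\setminus S_0$, a $k$-flip $H$, and a vertex $v$, call $(H,v)$ \emph{$U$-heavy} if $\w(U\cap\Ball^\rho_H(v))>\eps$.

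\begin{claim}\label{clm:step}
If $(G,v)$ is $U$-heavy for some $v$, then there are $k$-flips $H,H'$ and a vertex $z$ such that $(H,z)$ is $U$-heavy, while $(H',u)$ is not $U$-heavy for any $u\in\Ball^{2\rho}_H(z)$.
\end{claim}

\begin{proof}
Otherwise, in the game of radius $2\rho$ and width $k$, the runner can keep the pair formed by the current flip and the current vertex $U$-heavy forever. The vertex of such a pair is not isolated, since every vertex of $U$ has weight at most $\eps$. This contradicts $\fw_{2\rho}(G)\le k$.
\end{proof}

Start with $U_1=V(G)\setminus S_0$. As long as some $(G,v)$ is $U_i$-heavy, take $H_i,H_i',z_i$ from Claim~\ref{clm:step} and set
\[U_{i+1}=U_i\setminus\Ball^\rho_{H_i}(z_i).\]
Each step removes weight more than $\eps$, so the process stops after $m<1/\eps$ steps. Put $H'_{m+1}=G$.

Apply Fact~\ref{fact:definable} to each of the $2m+1$ flips $H_i,H_i'$, and let $S$ be the union of $S_0$ and the resulting sets. Then $|S|=\Oh(dk^2/\eps)$. By Lemma~\ref{lem:conversion}(\ref{it:close}), the ends of every edge of $\Gamma_S$ are at distance at most $25$ in each of these flips $H$. Therefore
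\[\Reach^r_S(v)\subseteq U_1\cap\Ball^\rho_H(v)\qquad\text{for all $v$ and each such $H$.}\]

Fix a vertex $v$. Let $i$ be the first index with $v\in\Ball^{2\rho}_{H_i}(z_i)$, or $i=m+1$ if there is none. For $j<i$, the balls $\Ball^\rho_{H_j}(v)$ and $\Ball^\rho_{H_j}(z_j)$ are disjoint, so step $j$ removed no vertex of $\Reach^r_S(v)$. Hence
\[\Reach^r_S(v)\subseteq U_i\cap\Ball^\rho_{H_i'}(v).\]
The right-hand side has weight at most $\eps$. For $i\le m$ this follows from the choice of $H_i'$, and for $i=m+1$ from the stopping condition.
\end{proof}

\subsection{Fractional separators}

A \emph{chain} from $v$ to $a\ne v$ is a sequence $C$ of at most $r$ detours such that the first starts at $v$, the last ends at $a$, and each starts where the previous one ends. A chain has at most $5r+1$ vertices. Let $K(C)$ be the union of the sets $K(D)$ over its detours. Then $a\in\Reach^r_S(v)$ if and only if $S\cap K(C)=\emptyset$ for some chain $C$ from $v$ to $a$.

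Let $\tau(G,\w,r,\eps)$ be the optimum of the following program, with variables $y_s\ge0$ for vertices $s$ and $z_{va}\ge0$ for ordered pairs of distinct vertices:
\begin{align*}
\text{minimize}\quad&\textstyle\sum_s y_s\\
\text{subject to}\quad&z_{va}+\textstyle\sum_{s\in K(C)}y_s\ge1&&\text{for each chain $C$ from $v$ to $a$},\\
&\textstyle\sum_{a\ne v}\w(a)\,z_{va}\le\eps&&\text{for each vertex $v$}.
\end{align*}
The choice $y\equiv1$, $z\equiv0$ is feasible, so $\tau\le|V(G)|$. For fixed $r$, the program has polynomial size.

\begin{lemma}\label{lem:round}
Let $G$ have VC-dimension at most $d$, and let $\tau=\tau(G,\w,r,\eps)$. Then $(G,\w)$ has an $(r,2\eps)$-separator of size $\Oh_{d,r}(\tau\log(\tau+2))$. For fixed $d$ and $r$, it can be computed in polynomial time.
\end{lemma}

\begin{proof}
For $A\subseteq V(G)$, the trace $K(C)\cap A$ is determined by the lengths of the detours of $C$ and by the parts of $\PP_A$ containing its vertices. By~\eqref{eq:parts}, there are only polynomially many traces. So the VC-dimension of the sets $K(C)$ is bounded in terms of $d$ and $r$.

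Compute an optimal solution $(y,z)$. We choose a set $S$ meeting every $K(C)$ with $\sum_{s\in K(C)}y_s\ge1/2$. If $\tau<1/2$, we take $S=\emptyset$. Otherwise we use Fact~\ref{fact:vc}(\ref{it:net}) with the measure $y/\tau$ and $\eta=1/(2\tau)$. If $a\in\Reach^r_S(v)$, then $S$ misses $K(C)$ for some chain $C$ from $v$ to $a$, and therefore $z_{va}>1/2$. The second constraint now gives $\w(\Reach^r_S(v))\le2\eps$.
\end{proof}

The following lemma is the core of the proof. It says that a large optimum always has a small witness.

\begin{lemma}\label{lem:local}
For all $d$ and $r$, there is a constant $c_0$ with the following property. Let $G$ have VC-dimension at most $d$, and suppose that $\tau(G,\w,r,\eps)>k$ for an integer $k\ge1$. Then there are a set $Z\subseteq V(G)$ with $|Z|\le c_0(k/\eps)^6$ and weights $\widehat\w$ on $Z$ such that $(G[Z],\widehat\w)$ has no $(r,\eps/2)$-separator of size at most $k$.
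\end{lemma}

\begin{proof}
By linear programming duality, there are numbers $\lambda_C\ge0$ for chains and $\beta_v\ge0$ for vertices such that
\[\sum_C\lambda_C-\eps\sum_v\beta_v>k,\qquad\sum_{C\text{ from }v\text{ to }a}\lambda_C\le\beta_v\,\w(a),\qquad\sum_{C\colon s\in K(C)}\lambda_C\le1\]
for all $v\ne a$ and all $s$. Put $b=\sum_v\beta_v$. We have $b>0$, as otherwise all $\lambda_C$ vanish.

Consider the following experiment. Draw $v$ with probability $\beta_v/b$ and, independently, $a$ with probability $\w(a)$. Then output each chain $C$ from $v$ to $a$ with probability $\lambda_C/(\beta_v\w(a))$, and output the symbol $\bot$ with the remaining probability. Overall, a chain $C$ is output with probability $\lambda_C/b$. Let $E_*$ be the event that the output is a chain, and $E_s$ the event that it is a chain $C$ with $s\in K(C)$. Then
\begin{equation}\label{eq:dual}
\Pr[E_*]>\eps+k/b\qquad\text{and}\qquad\Pr[E_s]\le1/b\quad\text{for all }s\in V(G).
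\end{equation}

Let $\eta=\eps/(4k)$ and $N=\lceil c\,\eta^{-3}\rceil$, where $c$ is large in terms of $d$ and $r$. Independently draw $v_1,\dots,v_N$ distributed as $v$, and $a_1,\dots,a_N$ distributed as $a$. Given these, independently draw an output $C_{ij}$ for each pair $(v_i,a_j)$, as above.

\begin{claim}\label{clm:grid}
With positive probability, each of the events $E_*$ and $E_s$, for $s\in V(G)$, has frequency within $\eta$ of its probability among the $N^2$ outputs $C_{ij}$.
\end{claim}

\begin{proof}
Take any $N$ possible outputs, and let $W$ be the set of vertices on the chains among them. Which of these outputs belong to $E_s$ depends only on the part of $\PP_W$ containing $s$. As $|W|\le(5r+1)N$, inequality~\eqref{eq:parts} bounds the shatter function of our family of events by $\Pi(N)=\Oh_{d,r}(N^d)$.

Split the pairs $(i,j)$ into $N$ diagonals according to $j-i$ modulo $N$. Each diagonal consists of $N$ independent runs of the experiment. By Fact~\ref{fact:vc}(\ref{it:sample}), the probability that some frequency is off by more than $\eta$ on some diagonal is at most $8N\,\Pi(N)e^{-N\eta^2/32}$. Since $N\eta^2\ge c^{2/3}N^{1/3}$ and $N\ge c$, this is less than $1$ for large $c$. It remains to average over the diagonals.
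\end{proof}

Fix an outcome as in Claim~\ref{clm:grid}. Let $Z$ consist of all $v_i$, all $a_j$, and all vertices of the chains $C_{ij}$. Then $|Z|\le(5r+1)N^2\le c_0(k/\eps)^6$ for a suitable $c_0$. Put $\widehat\w(a)=|\{j\colon a_j=a\}|/N$.

Consider $S\subseteq Z$ with $|S|\le k$. By~\eqref{eq:dual}, the fraction of pairs $(i,j)$ for which $C_{ij}$ is a chain with $S\cap K(C_{ij})=\emptyset$ is larger than
\[(\eps+k/b-\eta)-k(1/b+\eta)=\eps-(k+1)\eta\ge\eps/2.\]
So for some $i$, this happens for more than $\eps N/2$ indices $j$. Each such $C_{ij}$ is also a chain in $G[Z]$, and its associated set there is $K(C_{ij})\cap Z$. Hence, in $G[Z]$, the set $\Reach^r_S(v_i)$ has $\widehat\w$-weight more than $\eps/2$.
\end{proof}

\subsection{Monadic dependence implies almost linear flip-separability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\CC$ is closed under induced subgraphs. Let $d$ bound its VC-dimension, and fix $\gamma\in(0,1/12)$. All constants below depend only on $\CC$, $r$, and $\gamma$. Put $\theta=\eps/4$.

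By Fact~\ref{fact:nip}(\ref{it:fw}) and Lemma~\ref{lem:greedy}, there is $c_1\ge1$ such that every graph in $\CC$ with at most $M$ vertices has, for all weights, an $(r,\theta/2)$-separator of size at most $c_1M^{2\gamma}/\theta$. Let $c_0\ge1$ be as in Lemma~\ref{lem:local}, and let $k$ be the least positive integer with
\[k\ge c_1\bigl(c_0(k/\theta)^6\bigr)^{2\gamma}/\theta.\]
This inequality is equivalent to $k^{1-12\gamma}\ge c_1c_0^{2\gamma}\theta^{-1-12\gamma}$, so
\[1/\theta\le k=\Oh\bigl(\eps^{-(1+12\gamma)/(1-12\gamma)}\bigr).\]
By the choice of $k$, no subgraph as in the conclusion of Lemma~\ref{lem:local} exists. Therefore $\tau(G,\w,r,\theta)\le k$.

Lemma~\ref{lem:round} now gives an $(r,\eps/2)$-separator of size $\Oh(k^{1+\gamma})$. Lemma~\ref{lem:toflip} and Fact~\ref{fact:nip}(\ref{it:nc}) turn it into an $(r,\eps)$-separated $S$-definable flip with $|\PP_S|=\Oh(k^{(1+\gamma)^3})$. For small enough $\gamma$, this is $\Oh(\eps^{-1-\delta})$. The algorithm consists of these last two lemmas, and both run in polynomial time.
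\end{proof}

\subsection{Bounded flip-width and sparse classes}

Bonamy and Geniet~\cite{BG} proved that classes of bounded merge-width have linear shatter functions, and remarked that the same holds for flip-width. For completeness we give a proof along their lines.

\begin{lemma}\label{lem:nc}
If $\fw_2(G)\le k$, then $\pi_G(m)\le\alpha m$ for all $m\ge1$, where $\alpha=2(k2^k+k)+2$.
\end{lemma}

\begin{proof}
Otherwise, take a minimal nonempty set $X$ on which neighborhoods have more than $\alpha|X|$ traces. Then $|X|>k$. Let $Y$ contain one vertex for each trace. For distinct $x,x'\in X$, the vertices of $Y$ adjacent to both or neither have distinct traces on $X\setminus\{x\}$. By minimality, more than $\alpha$ vertices of $Y$ are therefore adjacent to exactly one of $x,x'$.

Given a $k$-flip $H$, call $x\in X$ \emph{poor} if $|X\cap\Ball^2_H(x)|\le k$. The trace in $G$ of a vertex $y\notin X$ is determined by its part and by $N_H(y)\cap X$. So a poor vertex has at most $k2^k+k$ neighbors in $Y$ in the graph $H$. If $x,x'$ lie in the same part, then every other vertex that distinguishes them in $G$ is adjacent to one of them in $H$. By the choice of $\alpha$, they cannot both be poor.

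Thus every $k$-flip has at most $k$ poor vertices. From a vertex of $X$ that is not poor, the runner reaches more than $k$ vertices of $X$, and one of them is not poor in the next flip. So the runner is never isolated, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}(\ref{it:linear})]
By Lemma~\ref{lem:nc}, the class has a linear shatter function, and so bounded VC-dimension. Apply Lemma~\ref{lem:greedy} with $\eps/2$, followed by Lemma~\ref{lem:toflip}.
\end{proof}

In sparse graphs, flips can be simulated by deletions. This is due to Drabik et al.~\cite{DDMPT}; we include the short argument.

\begin{lemma}\label{lem:delete}
If $G$ has no $K_{t,t}$ subgraph and $H$ is a $k$-flip of $G$, then there is a set $Z$ of at most $k(t^2+t)$ vertices such that $\dist_H(u,v)\le3$ for every edge $uv$ of $G-Z$.
\end{lemma}

\begin{proof}
Put into $Z$ all parts with fewer than $t^2+t$ vertices. For every other part $X$, add the vertices $u$ that have fewer than $t$ non-neighbors in $X\setminus\{u\}$. There are fewer than $t$ of them, since any $t$ would have $t$ common neighbors in $X$.

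Let $uv$ be an edge of $G-Z$ that is missing from $H$, with $u$ in part $X$ and $v$ in part $Y$. Then the pair $X,Y$ is flipped. So in $H$, the vertex $u$ has $t$ neighbors in $Y$, and $v$ has $t$ neighbors in $X$. These two sets either intersect or have a non-edge of $G$ between them, and such a non-edge is an edge of $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
A nowhere dense class excludes some $K_{t,t}$. Apply Theorem~\ref{thm:main} with radius $3r$; for bounded expansion, use Fact~\ref{fact:be} and Theorem~\ref{thm:fine}(\ref{it:linear}) instead. Delete the set given by Lemma~\ref{lem:delete}, together with all vertices of weight more than $\eps$.
\end{proof}

\section{Optimality}

Matrices in this section are over $\mathbb{F}_2$. Off the diagonal, a flip operation on a set $X$ adds $\mathbf{1}_X\mathbf{1}_X^{\mathsf T}$ to the adjacency matrix.

\subsection{The exponent}

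\begin{proof}[Proof of Corollary~\ref{cor:tri}]
In view of Theorems~\ref{thm:old} and~\ref{thm:main}, it remains to show that $\sep_\CC(1,\eps)\ge1/\eps-1$ when $\CC$ has unbounded neighborhood diversity and $\eps\le1/2$. Let $m=\lceil1/\eps\rceil-1$, so that $1/(2m)\le\eps<1/m$.

We claim that some $G\in\CC$, with adjacency matrix $M$, has disjoint sets $A,B$ of size $m$ with $M[A,B]$ invertible. Suppose not. In each $G\in\CC$, take such a pair $A,B$ of the largest size below $m$, possibly empty. For distinct $u,v\notin A\cup B$, the matrix $M[A\cup\{u\},B\cup\{v\}]$ is singular, so
\[M[u,v]=M[u,B]\,M[A,B]^{-1}M[A,v].\]
Hence adjacency depends only on the parts of $\PP_{A\cup B}$. Every $G\in\CC$ then has an edgeless $(2m+4^m)$-flip, a contradiction.

Give weight $1/(2m)$ to each vertex of $A\cup B$ and zero to all others. A $(1,\eps)$-separated graph has no edge between $A$ and $B$. Each flip operation changes the rank of $M[A,B]$ by at most one, so at least $m$ operations are needed.
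\end{proof}

\subsection{The error term}

We use a counting argument. The idea of encoding a sparse matrix of low rank by a basis appears in~\cite{GRW}.

\begin{proof}[Proof of Theorem~\ref{thm:fine}(\ref{it:slow})]
Fix $g\ge3$, let $n$ be large, and put
\[D=\lfloor n^{1/(4g)}\rfloor,\qquad m=\lfloor nD/8\rfloor,\qquad B=\lfloor D/100\rfloor,\qquad\eps=B/n.\]
Build a graph on $n$ labeled vertices by adding $m$ edges one at a time, each joining two vertices of degree less than $D$ at distance more than $g$. At every step, at most $n/4$ vertices have degree $D$, and radius-$g$ balls have at most $2n^{1/4}$ vertices. So there are at least $n^2/4$ choices. The number of graphs with maximum degree at most $D$ and girth more than $g$ is therefore at least
\[(n^2/4)^m/m!\ge(n/D)^m\ge n^{nD/17}.\]

Give all vertices the same weight. Suppose that one of these graphs $G$ becomes a $(1,\eps)$-separated graph $G'$ after at most $k=\lfloor n/100\rfloor$ operations. Closed neighborhoods in $G'$ have at most $B$ vertices, so there are at most $n^{nD/100}$ possibilities for $G'$.

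Off the diagonal, the adjacency matrices of $G$ and $G'$ differ by a symmetric matrix $F$ of rank at most $k$, with at most $2D$ nonzero entries per row. If $I$ indexes a row basis of $F$, then $F=F[\cdot,I]\,F[I,I]^{-1}F[I,\cdot]$. So $I$ and these rows determine $F$, which leaves at most $(n+1)^{k(2D+1)}\le n^{3nD/100}$ possibilities.

Since $G'$ and $F$ determine $G$, at most $n^{nD/25}$ graphs arise in this way. Hence some graph $G_g$ of girth more than $g$ needs more than $n/100=(B/100)/\eps$ operations. For large $n$, we have $B/100\ge h(1/\eps)$ and $\eps<1/g$. The class $\{G_g\colon g\ge3\}$ is nowhere dense, because for each $s$ only finitely many of its members contain an $s$-subdivision of a triangle.
\end{proof}

\subsection{Linear flip-separability does not imply bounded flip-width}

We build random graphs in layers of rapidly increasing degree, in the spirit of~\cite{PRS}. The recursion that keeps each layer spread out is reminiscent of the augmented trees of~\cite{AKRWZ}.

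\begin{lemma}\label{lem:layers}
For each $R\ge2$, there are a graph $G$ with vertex partition $A,B_1,\dots,B_M$, integers $K_j$, and reals $\gamma_j\in(0,1]$ with the following properties. Here $n=|A|$ and $G_j=G[A\cup B_1\cup\dots\cup B_j]$.
\begin{enumerate}
\item\label{it:deg} $G$ is bipartite with one side $A$ and has girth more than $2R$. Vertices of $A$ have degree $R$. Vertices of $B_j$ have degree $K_j$, and $|B_j|\le n/K_j$.
\item\label{it:grow} $K_0=R$ and $K_j\ge K_{j-1}^{2R+2}/\gamma_{j-1}$.
\item\label{it:far} The vertices of $B_j$ are pairwise at distance more than $2R$ in $G_j$.
\item\label{it:thin} Every subgraph of $G_j$ with $y\le\gamma_jn$ vertices has at most $(1+1/R)y$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the independent set $A$, with $K_0=R$ and $\gamma_0=1$. A set is \emph{$\sigma$-scattered} if its elements are pairwise at distance at least $\sigma$ in the current graph.

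Step $j$ receives a $(2R+1)$-scattered set $A_j\subseteq A$ of size $\alpha_jn$. It sets $K_j=\lceil K_{j-1}^{2R+2}/\gamma_{j-1}\rceil$ and adds a set $B_j$ of $\alpha_jn/K_j$ new vertices. It joins $A_j$ to $B_j$ by a uniformly random map whose fibers all have size $K_j$. Finally, it sets
\[C_j=\max_{i\le j}3K_i/\alpha_i\qquad\text{and}\qquad\gamma_j=\bigl(2^{-j-2}/(54C_j^2)\bigr)^R.\]
Scatteredness of the sets $A_j$ gives item~\ref{it:far} and the bound on the girth.

The sets $A_j$ are supplied by a recursive procedure $\mathrm{Serve}(X,\sigma)$, called on a $\sigma$-scattered set $X\subseteq A$. If $\sigma=2R+1$, it performs the next step with $X$. Otherwise, suppose that $j$ steps have been performed, so that all degrees are at most $K_j$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, we can split $X$ into $q=K_j^{\sigma+1}$ sets $X_1,\dots,X_q$ of equal size, each $(\sigma+1)$-scattered. The procedure then calls $\mathrm{Serve}(X_i,\sigma+1)$ for $i=1,\dots,q$.

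The set $X_i$ is still $(\sigma+1)$-scattered when its turn comes. Indeed, the vertices added since the split have neighbors only in $X\setminus X_i$, and a path from $X_i$ needs at least $\sigma$ old edges to get there.

We call $\mathrm{Serve}(A,1)$ exactly $R$ times, so every vertex of $A$ gets degree $R$. The recursion has bounded depth and finite branching, so it terminates. The numbers $M,\alpha_j,K_j,\gamma_j$ depend only on $R$, so we can choose $n$ to make all divisions exact. Note that $|V(G)|\le2n$.

It remains to secure item~\ref{it:thin}. Given the earlier steps, any $f$ prescribed pairs between $A$ and $B_i$ all become edges with probability at most $(3K_i/(\alpha_in))^f$. Here we use that $N(N-1)\cdots(N-f+1)\ge(N/3)^f$ for $f\le N$. So any $f$ prescribed pairs are edges of $G_j$ with probability at most $(C_j/n)^f$. For $1\le y\le\gamma_jn$ and $f=\lceil(1+1/R)y\rceil\le2y$, the expected number of subgraphs of $G_j$ with $y$ vertices and $f$ edges is at most
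\[\binom{2n}{y}\binom{y^2}{f}\Bigl(\frac{C_j}{n}\Bigr)^f\le\Bigl(\frac{6n}{y}\Bigr)^y\Bigl(\frac{3C_jy}{n}\Bigr)^f\le\Bigl(54C_j^2\,(y/n)^{1/R}\Bigr)^y\le2^{-(j+2)y}.\]
The sum over all $j,y\ge1$ is at most $1/2$, so some outcome satisfies item~\ref{it:thin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}(\ref{it:converse})]
Let $\CC$ contain one graph $G^R$ from Lemma~\ref{lem:layers} for each $R\ge2$. These graphs exclude $K_{2,2}$, and $G^R$ has average degree at least $R$. By Fact~\ref{fact:be}, the class has unbounded flip-width.

Let $\DD$ consist, for all $R$, of those subgraphs of $G^R$ in which every set of $y$ vertices spans at most $(1+1/R)y$ edges. We check that $\DD$ has bounded expansion. Suppose that a member with $R\ge2s$ contains an $s$-subdivision of a graph with $u$ vertices and $f$ edges, using $t\le sf$ subdividing vertices. Then $f+t\le(1+1/R)(u+t)$, which gives $f\le4u$. Only finitely many members have $R<2s$.

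Now fix $r$ and $\eps$. The finitely many graphs with $R<r$ can be made edgeless by $\Oh_r(1)$ operations. So let $G=G^R$ with $R\ge r$, and fix weights on it. Let $j\ge1$ be the largest index with $K_j<\eps n$, or $j=0$ if there is none. We delete vertices in three stages.

First, delete all $B_i$ with $i>j$. As $K_{i+1}\ge2K_i$, these contain at most $2/\eps$ vertices. If $j=0$, no edge remains and we stop.

Second, delete every $b\in B_j$ with $\w(\Ball^r_{G_j}(b))>\eps$. By item~\ref{it:far} these balls are disjoint, so we delete at most $1/\eps$ vertices.

Third, note that radius-$r$ balls of $G_{j-1}$ have at most $L=K_{j-1}^{R+1}$ vertices. By double counting, at most $L/\eps$ vertices are centers of such balls of weight more than $\eps$. The union $Y$ of these balls satisfies
\[|Y|\le L^2/\eps<L^2n/K_j\le\gamma_{j-1}n,\]
so $G_{j-1}[Y]\in\DD$ by item~\ref{it:thin}. Apply Corollary~\ref{cor:sparse} to this graph, deleting $\Oh_r(1/\eps)$ vertices. Afterwards, every radius-$r$ ball in what remains of $G_{j-1}$ has weight at most $\eps$.

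Let $v$ be a remaining vertex. By item~\ref{it:far}, at most one $b\in B_j$ is within distance $r$ of $v$ in $G_j$. A remaining path of length at most $r$ from $v$ either stays in $G_{j-1}$ or passes through $b$. In the second case it ends in $\Ball^r_{G_j}(b)$, which has weight at most $\eps$ because $b$ was not deleted. So the ball around $v$ has weight at most $2\eps$.

Finally, a vertex $x$ can be isolated by two flip operations, on $N(x)\cup\{x\}$ and on $N(x)$, without changing any other pair. Hence $\sep_\CC(r,2\eps)=\Oh_r(1/\eps)$.
\end{proof}

\end{document}
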